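\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amsfonts,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Sharp bounds for saturation recovery]{Sharp stability bounds and minimal frames for saturation recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A frame does $\lambda$-saturation recovery if every vector in the unit ball is determined by its frame coefficients after they are clipped to $[-\lambda,\lambda]$. Alharbi, Freeman, Ghoreishi, Johnson, and Randrianarivony proved that in finite dimensions this happens exactly when the unsaturated frame vectors always form a frame. We prove the optimal quantitative form of this theorem in every real Hilbert space of dimension at least two. That is, we determine exactly the worst-case lower Lipschitz constant in terms of $\lambda$ and the lower frame bound $A$ of the unsaturated vectors. Its square equals $A/2$ when $\sqrt A\leq 2.3\lambda$ and is asymptotic to $(1.716\ldots)\lambda\sqrt A$ as $\sqrt A/\lambda\to\infty$. We also find the least number of unit vectors needed for $\lambda$-saturation recovery in $\R^n$. For all $n\geq2$ and $0<\lambda<1$ it exceeds $n$ by an amount of order $\min\{\lambda^{-2},\sqrt n/\lambda\}$, and it is exactly $n+\lfloor\lambda^{-2}\rfloor$ once $n$ is large in terms of $\lambda$.
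\end{abstract}

\maketitle

\section{Introduction}

A sensor with a bounded range reports an endpoint of that range whenever its input is too large in magnitude. Recovering a signal from such data is known as declipping or saturation recovery. Alharbi, Freeman, Ghoreishi, Johnson, and Randrianarivony \cite{AFGJR24} formulated this problem in the language of frames and characterized when recovery is possible. In this paper we determine how much stability their condition guarantees, and how many measurements are needed to satisfy it.

All Hilbert spaces will be real. A family $(x_j)_{j\in J}$ in a Hilbert space $H$ is a {\em frame} with bounds $0<A\leq B$ if $A\|x\|^2\leq\sum_{j}\langle x,x_j\rangle^2\leq B\|x\|^2$ for every $x\in H$. Its analysis operator is $\Theta x=(\langle x,x_j\rangle)_{j\in J}$. For $\lambda>0$, put $\phi_\lambda(t)=\max\{-\lambda,\min\{t,\lambda\}\}$, and let $\Phi_\lambda$ apply $\phi_\lambda$ to each coordinate. The frame does {\em $\lambda$-saturation recovery} if $\Phi_\lambda\Theta$ is one-to-one on the closed unit ball $B_H$. We write $J_\lambda(z)=\{j:|\langle z,x_j\rangle|\leq\lambda\}$ for the set of coordinates which are unsaturated at $z$, and we define
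\[
A_\lambda=\inf_{z\in B_H}\ \inf_{\|u\|=1}\sum_{j\in J_\lambda(z)}\langle u,x_j\rangle^2,
\qquad
\kappa_\lambda=\inf_{\substack{x,y\in B_H\\x\neq y}}\frac{\|\Phi_\lambda\Theta x-\Phi_\lambda\Theta y\|}{\|x-y\|}.
\]
Recovery is called {\em $C$-stable} if $\kappa_\lambda\geq C^{-1}$.

The characterization in \cite[Theorem 2.1]{AFGJR24} states that a frame for a finite dimensional space does $\lambda$-saturation recovery if and only if $(x_j)_{j\in J_\lambda(z)}$ spans for every $z\in B_H$. For a finite frame this means that $A_\lambda>0$. The same paper obtains stability by compactness when $\lambda$ is strictly above the least level at which recovery is possible. Freeman and Haider \cite{FH25} removed that restriction by proving, for finite frames, that
\begin{equation}\label{E:FH}
\min\{A_\lambda/4,\ \lambda^2\}\leq\kappa_\lambda^2\leq A_\lambda.
\end{equation}

In Section \ref{S:SR} we find the best possible inequality of this kind. We define a function $\Psi$ by the formula \eqref{E:Psi} and prove that every frame for every Hilbert space satisfies
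\begin{equation}\label{E:main}
\lambda^2\,\Psi\big(\sqrt{A_\lambda}/\lambda\big)\leq\kappa_\lambda^2\leq A_\lambda.
\end{equation}
The lower bound cannot be improved for any values of $\lambda$ and $A_\lambda$, in any dimension greater than one. It is at least $\min\{A_\lambda/2,\lambda\sqrt{A_\lambda}\}$. Thus it is always at least twice the lower bound in \eqref{E:FH}, and the gain is unbounded as $A_\lambda/\lambda^2\to\infty$. Its optimality shows that no inequality $\kappa_\lambda^2\geq cA_\lambda$ holds with a universal $c>0$. Earlier arguments use the frame condition on the segment between $x$ and $y$ \cite{PKLDH22} or at its midpoint \cite{FH25}. We use it on an arc obtained by pushing this segment outwards, and we solve the resulting weighted covering problem exactly.

In Section \ref{S:Min} we turn to Problems 3.1 and 3.2 of \cite{AFGJR24}. These ask for the least number $m(n,\lambda)$ of unit vectors which can do $\lambda$-saturation recovery in $\R^n$, and for the least level attainable with $m$ unit vectors. The case of $n+1$ vectors is solved in \cite[Corollary 3.5]{AFGJR24}. We solve both problems up to universal constants in the whole range, and we solve the first exactly in high dimensions. For $0<\lambda<1$ we obtain
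\[
m(n,\lambda)-n\asymp\min\{\lambda^{-2},\sqrt n/\lambda\}\quad\text{for }n\geq2,
\qquad
m(n,\lambda)=n+\lfloor\lambda^{-2}\rfloor\quad\text{for }n\geq n_0(\lambda),
\]
where $\asymp$ denotes equality up to universal constant factors. The lower bounds rely on the averaging identity with which Mart\'inez and Ortega-Moreno \cite{MO26} proved the strong polarization conjecture, and on restricted invertibility \cite{SS12}.

Stable recovery with random frames was studied in \cite{LBDB11}, and Abdalla, Freeman, Ramos, and Taylor \cite{AFRT25} found the optimal order of stability at small levels. In Section \ref{S:Stab} we give frames which attain this order without the logarithmic factor in their number of measurements. In Section \ref{S:FA} we show that $A_\lambda$ also controls the convergence of a projected frame algorithm.

\section{Saturation recovery and unsaturated frame bounds}\label{S:SR}

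For $0\leq a\leq1$ we set $\Psi(a)=a^2/2$. For $a>1$ we write $a=\coth\delta$ and set
\begin{gather}
X_T(\ell)=\frac{\sinh(T+\delta)-\sinh(T+\delta-\ell)}{\cosh T\,\sinh\delta},\notag\\
\Psi(a)=\inf\Big\{\big(k+\tfrac12X_T(T-k\delta)^2\big)\coth^2T\ :\ k\in\N_0,\ \ k\delta<T<(k+2)\delta\Big\}.\label{E:Psi}
\end{gather}
By continuity, the nonzero endpoints of the range of $T$ may be included. We have
\begin{equation}\label{E:X}
X_T(0)=0,\qquad X_T(\delta)=1+\tanh T\tanh(\delta/2),\qquad X_T(2\delta)=2.
\end{equation}
Also $X_T(T)=a\tanh T+1-1/\cosh T$, so taking $k=0$ and $T\to0$ shows that $\Psi(a)\leq a^2/2$.

We will use the functions $g_b(T)=(T-b)\coth^2T$ for $b\geq0$ and $T>0$. The derivative $g_b'(T)$ has the sign of $\sinh2T-4T+4b$. The function $\sinh2T-4T$ is convex, negative on $(0,1]$, positive on $[1.1,\infty)$, and increasing on $[0.7,\infty)$. Its minimum is $\sqrt3-2\log(2+\sqrt3)>-0.91$. This gives the following facts.
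\begin{enumerate}[label=\textup{(G\arabic*)}]
\item The function $g_0$ decreases on $(0,1]$. Each $g_b$ increases on $[1.1,\infty)$, and if $b\geq0.23$ then $g_b$ increases on $(0,\infty)$.\label{G1}
\item The maximum of $g_b$ on a compact subinterval of $[0.7,\infty)$ occurs at an endpoint. For $g_0$ this holds on every compact subinterval of $(0,\infty)$.\label{G2}
\end{enumerate}

\begin{thm}\label{T:main}
Let $(x_j)_{j\in J}$ be a frame for a Hilbert space $H$ and let $\lambda>0$. Then
\[
\lambda^2\,\Psi\big(\sqrt{A_\lambda}/\lambda\big)\leq\kappa_\lambda^2\leq A_\lambda.
\]
\end{thm}

\begin{proof}
After dividing the frame vectors by $\lambda$, we may assume that $\lambda=1$.

Let $z\in B_H$. Only finitely many coordinates are saturated at $z$, because $\Theta z\in\ell_2(J)$. They remain saturated, with the same signs, on a neighborhood of $z$. Choose $z'$ in this neighborhood and in the interior of $B_H$. For all sufficiently small $u$ we have
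\[
\kappa_1^2\|u\|^2\leq\|\Phi_1\Theta(z'+u)-\Phi_1\Theta z'\|^2\leq\sum_{j\in J_1(z)}\langle u,x_j\rangle^2.
\]
This proves that $\kappa_1^2\leq A_1$.

For the lower bound, let $a=\sqrt{A_1}>0$ and fix distinct $x,y\in B_H$. Put
\[
\rho=\tfrac12\|x-y\|,\qquad c_j=|\phi_1(\langle x,x_j\rangle)-\phi_1(\langle y,x_j\rangle)|,\qquad D=\sum_jc_j^2.
\]
We must show that $D\geq4\rho^2\Psi(a)$. By continuity we may assume that $\rho<1$, and we write $\rho=\tanh T$.

\medskip\noindent{\em Step 1: A weighted covering.}
Let $e=(x-y)/(2\rho)$. For $|\tau|\leq T$ put
\[
t(\tau)=\frac{\sinh\tau}{\cosh T},\qquad r(\tau)=\frac{\cosh\tau}{\cosh T},\qquad z(\tau)=\frac{\frac12(x+y)+t(\tau)e}{r(\tau)}.
\]
The function $s\mapsto\|\frac12(x+y)+se\|^2-s^2$ is affine and is at most $1-\rho^2$ at $s=\pm\rho$. As $r^2=t^2+1-\rho^2$, it follows that $z(\tau)\in B_H$. Note that $z(T)=x$, $z(-T)=y$, $r\leq1$, and
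\begin{equation}\label{E:tr}
t(\sigma')-t(\sigma)=\big(r(\sigma)+r(\sigma')\big)\tanh\frac{\sigma'-\sigma}{2}.
\end{equation}

By changing signs of frame vectors we may assume that $\alpha_j:=\langle e,x_j\rangle\geq0$. Write
\[
f_j(\tau)=\langle z(\tau),x_j\rangle=\frac{\alpha_jt(\tau)+\beta_j}{r(\tau)},\qquad E_j=\{\tau\in[-T,T]:|f_j(\tau)|\leq1\}.
\]
We discard the indices with $\alpha_j=0$ or $E_j=\emptyset$. For the others, let $I_j$ be the convex hull of $E_j$, let $\ell_j$ be its length, and let $p_j=\min\{1,\alpha_j^2/a^2\}$. The definition of $A_1$, applied at $z(\tau)$ in the direction $e$, gives
\begin{equation}\label{E:cover}
\sum_j\alpha_j^2\one_{I_j}\geq a^2\quad\text{and hence}\quad\sum_jp_j\one_{I_j}\geq1\qquad\text{on }[-T,T].
\end{equation}

Since $E_j\neq\emptyset$ and $r\leq1$, we have $f_j(-T)\leq1$ and $f_j(T)\geq-1$. Call $j$ {\em outer} if $E_j$ contains $T$ or $-T$, and {\em inner} otherwise. If $j$ is inner then $f_j(-T)<-1$ and $f_j(T)>1$, so $f_j$ equals $-1$ and $1$ at the left and right ends of $I_j$. By \eqref{E:tr},
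\begin{equation}\label{E:inner}
c_j=2\quad\text{and}\quad\alpha_j=\coth(\ell_j/2)\qquad\text{for inner }j.
\end{equation}
In particular there are only finitely many inner indices.

Now let $j$ be outer. By symmetry we may suppose that $I_j=[\sigma,T]$. Then
\begin{equation}\label{E:outer}
c_j=\alpha_j(\rho-t(\sigma))+1-r(\sigma).
\end{equation}
Indeed, if $\sigma=-T$ then both sides equal $2\alpha_j\rho$. If $\sigma>-T$ then $f_j(-T)<-1$, so $c_j=f_j(T)+1$ and $f_j(\sigma)=-1$, which gives \eqref{E:outer}. With $q=\alpha_j\tanh(\ell_j/2)$, we may use \eqref{E:tr} to rewrite \eqref{E:outer} as $c_j=q(1+r(\sigma))+1-r(\sigma)$. As $c_j\leq2$, we get $q\leq1$ and therefore $c_j\geq2q$. Together with \eqref{E:inner} this shows that
\begin{equation}\label{E:all}
c_j^2\geq4a^2p_j\tanh^2(\ell_j/2)\qquad\text{for all }j.
\end{equation}
If $a>1$ then $a(\rho-t(\sigma))+1-r(\sigma)=X_T(T-\sigma)$. Since $\alpha_j\geq a\sqrt{p_j}$ and $1\geq\sqrt{p_j}$, \eqref{E:outer} also gives
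\begin{equation}\label{E:outerX}
c_j^2\geq p_jX_T(\ell_j)^2\qquad\text{for outer }j\text{ when }a>1.
\end{equation}

\medskip\noindent{\em Step 2: The case $a\rho\leq1$.}
We show that $D\geq2a^2\rho^2$, which suffices because $\Psi(a)\leq a^2/2$. If there is an inner index then $D\geq4$ and we are done. Otherwise each $t(I_j)$ is a subinterval of $[-\rho,\rho]$ which contains an endpoint. By \eqref{E:outer} and \eqref{E:cover},
\begin{equation}\label{E:flat}
D\geq\sum_j\alpha_j^2|t(I_j)|^2\geq\sum_j\alpha_j^2\int_{t(I_j)}2(\rho-|s|)\,ds\geq a^2\int_{-\rho}^\rho2(\rho-|s|)\,ds=2a^2\rho^2.
\end{equation}
From now on we assume that $a\rho>1$. Thus $a=\coth\delta$ with $0<\delta<T$.

\medskip\noindent{\em Step 3: A first estimate.}
We prove that
\begin{equation}\label{E:first}
\frac{D}{4\rho^2}\geq\min\Big\{\frac{a^2}2,\ \frac{g_{\delta/2}(T)}{\delta}\Big\}.
\end{equation}
Let $w(\tau)=2\delta^{-2}\min\{T-|\tau|,\delta\}$ and $V=\int_{-T}^Tw=4T/\delta-2$. We claim that
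\[
c_j^2\geq p_j\min\Big\{2a^2,\int_{I_j}w\Big\}\qquad\text{for all }j.
\]
If $\ell_j\geq2$, this follows from \eqref{E:all}, as $\tanh^21>1/2$. If $2\delta\leq\ell_j\leq2$, then $g_0(\ell_j/2)\leq g_0(\delta)=a^2\delta$ by \ref{G1}, so \eqref{E:all} gives $c_j^2\geq2p_j\ell_j/\delta\geq p_j\int_{I_j}w$. If $\ell_j\leq2\delta$ and $j$ is inner, then $c_j^2=4\geq\int_{I_j}w$. Finally, suppose that $\ell_j\leq2\delta$ and $j$ is outer. As $T>\delta$, the function $X_T$ is concave on $[0,2\delta]$, so $X_T(\ell_j)\geq\ell_j/\delta$ by \eqref{E:X}. Hence \eqref{E:outerX} gives $c_j^2\geq p_j\ell_j^2/\delta^2\geq p_j\int_{I_j}w$. This proves the claim.

As $\int_{I_j}w\leq V$, the claim implies that $c_j^2\geq\min\{2a^2/V,1\}\,p_j\int_{I_j}w$. Summing and using \eqref{E:cover} gives $D\geq\min\{2a^2,V\}$, and \eqref{E:first} follows.

If $\delta\geq0.46$ then $g_{\delta/2}(T)\geq g_{\delta/2}(\delta)=\delta a^2/2$ by \ref{G1}, and the theorem follows from \eqref{E:first}. We therefore assume that $\delta<0.46$, so that $a>2$. Let
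\[
\theta=\log(3+2\sqrt2)=1.7627\ldots,\qquad\text{so that}\quad\sinh\theta=2\sqrt2,\quad\cosh\theta=3.
\]

\medskip\noindent{\em Step 4: The case $T+\delta\leq\theta$.}
Every inner index satisfies $p_j\ell_j\leq2\delta$. This is clear if $\ell_j\leq2\delta$. Otherwise $\ell_j/2\in[\delta,\theta]$. As $g_0(\theta)=9\theta/8<2<a\leq a^2\delta=g_0(\delta)$, we deduce from \eqref{E:inner} and \ref{G2} that $p_j\ell_j\leq2a^{-2}g_0(\ell_j/2)\leq2\delta$.

Let $k$ be the number of inner indices and let $\ell=T-k\delta$. If $\ell\leq0$ then $D/(4\rho^2)\geq k\coth^2(k\delta)\geq\Psi(a)$. So suppose that $\ell>0$, and put
\[
h=\max\Big\{0,\ 1-\sum_{j\text{ inner}}p_j\one_{I_j}\Big\}.
\]
Then $0\leq h\leq1$, $\int_{-T}^Th\geq2\ell$, and $\sum_{j\text{ outer}}p_j\one_{I_j}\geq h$.

The function $F=X_T^2$ is increasing on $[0,\infty)$. It is also convex. Indeed, with $v=\sinh(T+\delta-s)$, the derivative $F''(s)$ is a positive multiple of $1+2v^2-v\sinh(T+\delta)$, which is nonnegative because $\sinh(T+\delta)\leq2\sqrt2$. Each outer interval contains an endpoint of $[-T,T]$, so $F(\ell_j)\geq\int_{I_j}F'(T-|\tau|)\,d\tau$ for outer $j$. By \eqref{E:outerX},
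\[
\sum_{j\text{ outer}}c_j^2\geq\int_{-T}^TF'(T-|\tau|)h(\tau)\,d\tau\geq2F(\ell).
\]
The last inequality holds because $F'(T-|\tau|)$ is nonnegative and decreasing in $|\tau|$, so that the integral is least when $h$ is the indicator of $\{|\tau|\geq T-\ell\}$. We have shown that
\[
D\geq4k+2F(T-k\delta).
\]
If $T-k\delta>2\delta$ then replacing $k$ by $k+1$ decreases the right side, since convexity and \eqref{E:X} give
\[
F(T-k\delta)-F(T-k\delta-\delta)\geq F(2\delta)-F(\delta)\geq4-1.23^2>2.
\]
We may therefore assume that $k\delta<T\leq(k+2)\delta$, and then $D\geq4\rho^2\Psi(a)$ by \eqref{E:Psi}.

\medskip\noindent{\em Step 5: The case $T+\delta>\theta$.}
By \eqref{E:first} it is enough to show that $g_{\delta/2}(T)\geq\delta\Psi(a)$. First suppose that $0.35\leq\delta<0.46$. Choose a row of the following table with $\delta\in[\delta_0,\delta_1]$.
\[
\begin{array}{c|c|c|c}
[\delta_0,\delta_1]&T_0&g_{\delta_1/2}(T_0)&g_0(\delta_0)/2\\\hline
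{[0.35,0.36]}&1.40&1.556\ldots&1.546\ldots\\
{[0.36,0.39]}&1.37&1.521\ldots&1.510\ldots\\
{[0.39,0.46]}&1.30&1.440\ldots&1.413\ldots
\end{array}
\]
Then $T>\theta-\delta_1>T_0$, and \ref{G1} gives
\[
g_{\delta/2}(T)\geq g_{\delta_1/2}(T_0)>g_0(\delta_0)/2\geq g_0(\delta)/2=\delta a^2/2\geq\delta\Psi(a).
\]

Now suppose that $\delta\leq0.35$. Then $T>1.41$, so $g_{\delta/2}(T)\geq g_{\delta/2}(1.41)\geq1.790-0.635\,\delta$. Choose $k\in\N_0$ with $T'=(k+1)\delta\in[0.85,1.2]$. By \eqref{E:X} we have $X_{T'}(\delta)<1.15$, so $\frac12X_{T'}(\delta)^2<\frac23$. Using $(k,T')$ in \eqref{E:Psi} and then applying \ref{G2}, we obtain
\begin{align*}
\delta\Psi(a)\leq g_{\delta/3}(T')&\leq\max\{g_{\delta/3}(0.85),\ g_{\delta/3}(1.2)\}\\
&\leq\max\{1.780-0.697\,\delta,\ 1.727-0.479\,\delta\}<1.790-0.635\,\delta.
\end{align*}
This completes the proof.
\end{proof}

The upper bound in Theorem \ref{T:main} is attained whenever all frame vectors have norm at most $\lambda$. We now show that the lower bound is optimal as well. The frames in the next theorem are finite when $H$ is finite dimensional.

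\begin{thm}\label{T:sharp}
Let $\dim H\geq2$ and let $A,\lambda,\vp>0$. There is a frame for $H$ with $A_\lambda=A$ and $\kappa_\lambda^2<\lambda^2\Psi(\sqrt A/\lambda)+\vp$.
\end{thm}

\begin{proof}
We may assume that $\lambda=1$. Let $a=\sqrt A$, let $e,e'$ be orthonormal, and put $z(\tau)=(e\sinh\tau+e')/\cosh\tau$. We will test stability on the unit vectors $x=z(T)$ and $y=z(-T)$, for which $x-y=2e\tanh T$. The {\em cost} of a family $\mathcal V$ will mean
\[
\|x-y\|^{-2}\sum_{v\in\mathcal V}|\phi_1(\langle x,v\rangle)-\phi_1(\langle y,v\rangle)|^2.
\]
We first find $T>0$ and a finite family $\mathcal V_1$ in the plane $E=\mathrm{span}\{e,e'\}$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\langle e,v\rangle=a$ for all $v\in\mathcal V_1$, and exactly one $v\in\mathcal V_1$ is unsaturated at $x$,
\item for some $T'>T$, at each $z(\tau)$ with $|\tau|<T'$ some $v\in\mathcal V_1$ is unsaturated,
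\item the cost of $\mathcal V_1$ is less than $\Psi(a)+\vp/2$.
\end{enumerate}

If $a\leq1$, take $\mathcal V_1=\{ae-e',ae+e'\}$. The first vector is unsaturated for $\tau\geq0$ and the second for $\tau\leq0$. For small $T$ we have $\langle x,ae+e'\rangle>1$ and $\langle y,ae-e'\rangle<-1$. The cost is then $\frac12(a\tanh T+1-1/\cosh T)^2\coth^2T$, which tends to $a^2/2$ as $T\to0$.

If $a=\coth\delta$, choose $(k,T)$ which attains the infimum in \eqref{E:Psi} with error less than $\vp/2$. For $0\leq i\leq k+1$ let $\sigma_i=(2i-k-1)\delta$ and $v_i=ae-(\sinh\sigma_i/\sinh\delta)e'$. Then
\[
\langle z(\tau),v_i\rangle\pm1=\frac{\sinh(\tau\pm\delta)-\sinh\sigma_i}{\cosh\tau\,\sinh\delta}.
\]
Thus $v_i$ is unsaturated for $|\tau-\sigma_i|\leq\delta$, negatively saturated for smaller $\tau$, and positively saturated for larger $\tau$. These intervals tile $[-(k+2)\delta,(k+2)\delta]$, which gives (i) and (ii) for $\mathcal V_1=(v_i)_{i=0}^{k+1}$. The clipped coefficients of $x$ and $y$ differ by $2$ for $1\leq i\leq k$, and by $X_T(T-k\delta)$ for $i=0$ and $i=k+1$. This gives (iii).

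Let $Z$ be the unit circle of $E$ with the open arcs $\{\pm z(\tau):|\tau|<T'\}$ removed. For $z\in Z$, the line $\R z$ misses the segment from $x$ to $y$. By slightly perturbing a long normal vector to this line, we find $v\in E$ with
\[
|\langle z,v\rangle|<1,\qquad\langle x,v\rangle>1,\qquad\langle y,v\rangle>1,\qquad\langle e,v\rangle\neq0.
\]
As $Z$ is compact, there are finitely many such vectors so that at each point of $Z$ one of them is unsaturated. Let $\mathcal V_2$ consist of enough copies of them so that
\begin{equation}\label{E:edir}
\sum_{v\in\mathcal V_1\cup\mathcal V_2,\ |\langle z,v\rangle|\leq1}\langle e,v\rangle^2\geq a^2
\end{equation}
for all $z\in Z$. By (i) and (ii), \eqref{E:edir} holds on the whole unit circle of $E$. By scaling and projecting onto $E$, it holds for all $z\in B_H$. The cost of $\mathcal V_2$ is zero.

Let $0<\eta<1$ and $B_0=\sum_{v\in\mathcal V_1\cup\mathcal V_2}\|v\|^2$. Add $M\geq a^2+B_0/\eta$ copies of an orthonormal basis of $e^\perp$. These vectors are never saturated on $B_H$ and have cost zero. Let $u=se+u'$ with $u'\perp e$. By \eqref{E:edir} and the inequality $(p+q)^2\geq(1-\eta)p^2-q^2/\eta$, the sum of $\langle u,v\rangle^2$ over the vectors unsaturated at any $z\in B_H$ is at least
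\[
(1-\eta)a^2s^2+(M-B_0/\eta)\|u'\|^2\geq(1-\eta)a^2\|u\|^2.
\]
For $z=x$ and $u=e$ this sum equals $a^2$. Hence the frame constructed so far has $A_1=a^2-d$ for some $0\leq d\leq\eta a^2$. Take $\eta$ so small that $\eta a^2<\min\{1,\vp/2\}$, and add an orthonormal basis of $H$ multiplied by $\sqrt d$. These vectors are never saturated, so both $A_1$ and the cost increase by exactly $d$. The resulting frame has $A_1=a^2$ and $\kappa_1^2<\Psi(a)+\vp$.
\end{proof}

\begin{cor}\label{C:Psi}
Let $\gamma=\min_{T>0}T\coth^2T=1.716\ldots$. The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Psi(a)=a^2/2$ for $0\leq a\leq2.3$.
\item $\Psi(a)=\gamma a+O(1)$ as $a\to\infty$.
\item Every frame satisfies $\kappa_\lambda^2\geq\min\{A_\lambda/2,\lambda\sqrt{A_\lambda}\}$. In particular, a frame for any Hilbert space does stable $\lambda$-saturation recovery if and only if $A_\lambda>0$.
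\end{enumerate}
\end{cor}

\begin{proof}
Let $a=\coth\delta$. Steps 2 and 3 of the proof of Theorem \ref{T:main}, applied to the frames of Theorem \ref{T:sharp}, give
\[
\Psi(a)\geq\min\Big\{a^2/2,\ \delta^{-1}\inf_{T>\delta}g_{\delta/2}(T)\Big\}.
\]
We saw that the right side is $a^2/2$ when $\delta\geq0.46$. As $\coth0.46>2.3$, this proves (a).

Let $\delta<0.46$ and $T>\delta$, so that $g_{\delta/2}(T)\geq g_0(T)/2$. If $T\leq1/4$ then $g_{\delta/2}(T)\geq1/(2T)\geq2>\gamma$, and if $T\geq1/4$ then $g_{\delta/2}(T)\geq\gamma-\frac\delta2\coth^2(1/4)$. Hence $\Psi(a)\geq\gamma/\delta-O(1)$ as $\delta\to0$. Choosing $T=k\delta$ within $\delta$ of the minimizer of $g_0$ in \eqref{E:Psi} gives $\Psi(a)\leq\gamma/\delta+O(1)$. As $1/\delta=a+O(1)$, this proves (b).

By \ref{G1} we have $g_{\delta/2}(T)\geq g_0(T)/2\geq g_0(0.46)/2$ for $T\leq0.46$, and $g_{\delta/2}(T)\geq g_{0.23}(T)\geq g_0(0.46)/2$ for $T\geq0.46$. Since $g_0(0.46)/2>1.2>\delta\coth\delta$, we get $\Psi(a)\geq\min\{a^2/2,a\}$, which proves (c).
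\end{proof}

The computation \eqref{E:flat} also applies to a ReLU layer $x\mapsto(\max\{\langle x,x_j\rangle-b_j,0\})_{j=1}^m$, because the part of a segment on which a coordinate is active is empty or is an interval containing an endpoint. Thus, if the active vectors have lower frame bound $A$ at every point, then the layer has lower Lipschitz constant at least $\sqrt{A/2}$. This improves the bound $\sqrt A/2$ of \cite{FH25} and matches the examples given there.

\section{Minimal frames for saturation recovery}\label{S:Min}

For $m\geq n\geq2$, let $\lambda(m,n)$ be the infimum of the levels at which some frame of $m$ unit vectors for $\R^n$ does saturation recovery. Given unit vectors $(x_j)_{j=1}^m$ in $\R^n$, which need not span, let $\mu$ be the maximum over unit vectors $x$ of the $n$th smallest of the numbers $|\langle x,x_j\rangle|$. This is also the $(m-n+1)$st largest. By \cite[Theorem 2.1]{AFGJR24}, $\lambda$-saturation recovery requires that $\lambda\geq\mu$. The converse holds for full spark frames, meaning those in which every $n$ vectors span. This is the multi-packing description in \cite[Proposition 3.3]{AFGJR24}. As $\mu$ is continuous and full spark frames are dense, we have
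\begin{equation}\label{E:mu}
\lambda(m,n)=\min_{\|x_1\|=\dots=\|x_m\|=1}\mu,
\end{equation}
and every level greater than $\lambda(m,n)$ is achieved by some frame.

The following lemma is due to Mart\'inez and Ortega-Moreno \cite{MO26}, and we include their argument for completeness. It uses the Euler--Jacobi theorem \cite[p.~671]{GH78} in the following form. If $k$ quadratic polynomials on $\C^k$ have exactly $2^k$ common zeros, and their Jacobian determinant $\Delta$ is nonzero at each, then $\sum g(\xi)/\Delta(\xi)=0$ over these zeros for every polynomial $g$ of degree less than $k$.

\begin{lem}[\cite{MO26}]\label{L:MO}
Let $G$ be a positive definite $k\times k$ matrix with unit diagonal. The system $\xi_j(G\xi)_j=1$, $1\leq j\leq k$, has exactly one solution in each open orthant of $\R^k$. There is a probability measure which gives positive mass to each solution and satisfies $\E\|\xi\|^2=k$. Consequently, for any unit vectors $(v_j)_{j=1}^k$ there is a unit vector $x$ in their span with $\sum_j\langle x,v_j\rangle^{-2}\leq k^2$.
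\end{lem}

\begin{proof}
The real solutions are the critical points of $\frac12\langle G\xi,\xi\rangle-\sum\log|\xi_j|$. On each orthant this function is strictly convex and tends to infinity at the boundary and at infinity, so it has exactly one critical point there. If a complex solution has imaginary part $q$, then $(Gq)_j=-q_j/|\xi_j|^2$, so $\langle Gq,q\rangle\leq0$ and $q=0$. At a solution, $\Delta(\xi)=\det(G+\mathrm{diag}(\xi_l^{-2}))\prod_l\xi_l$. Give $\xi$ mass proportional to the positive number $(\Delta(\xi)\prod_l\xi_l)^{-1}$. For $i\neq j$, the polynomial $g=\prod_{l\neq i,j}(G\xi)_l$ equals $\xi_i\xi_j/\prod_l\xi_l$ at each solution, so $\E\xi_i\xi_j=0$. Therefore $\E\|\xi\|^2=\E\langle G\xi,\xi\rangle=k$.

If the $v_j$ are linearly independent, let $G$ be their Gram matrix and take $x=k^{-1/2}\sum\xi_jv_j$ for a solution with $\|\xi\|^2\leq k$. In general, approximate the $v_j$ by independent unit vectors in a larger finite dimensional space and pass to a limit. Projecting $x$ onto the span of the $v_j$ and normalizing does not increase the sum.
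\end{proof}

An {\em $N$-fan} in a plane consists of $N$ unit vectors at the angles $\pi i/N$, $0\leq i<N$. For $1\leq c\leq N$, at least $c$ of the corresponding lines lie within angle $c\pi/(2N)$ of any given line. Hence, for each $y$ in the plane,
\begin{equation}\label{E:fan}
\text{at least $c$ vectors $v$ of the fan satisfy }|\langle y,v\rangle|\leq\frac{c\pi}{2N}\|y\|.
\end{equation}

\begin{thm}\label{T:order}
For all $m\geq n\geq2$,
\[
\frac12\sqrt{\frac{n}{m(m-n+1)}}\leq\lambda(m,n)\leq4\sqrt{\frac{n}{m(m-n+1)}}.
\]
Consequently, $m(n,\lambda)-n\asymp\min\{\lambda^{-2},\sqrt n/\lambda\}$ for all $n\geq2$ and $0<\lambda<1$.
\end{thm}

\begin{proof}
Let $L=m-n$ and $1\leq s\leq n$. Apply Lemma \ref{L:MO} to any $L+s$ of $m$ given unit vectors. At most $s-1$ of the resulting inner products have magnitude less than $\sqrt s/(L+s)$, so at least $L+1$ do not. Hence $\lambda(m,n)\geq\sqrt s/(L+s)$. This gives the lower bound if we take $s=1$ when $L=0$, $s=L$ when $1\leq L\leq n$, and $s=n$ when $L>n$. It also shows that $\lambda(n,n)=1$.

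There is a tight frame of $m$ unit vectors for $\R^n$ \cite{BF03}, and it satisfies $\sum\langle x,x_j\rangle^2=(m/n)\|x\|^2$. By \eqref{E:mu},
\begin{equation}\label{E:tight}
\lambda(m,n)^2\leq\frac{m}{n(L+1)}.
\end{equation}
This proves the upper bound for $m\leq4n$.

Let $m>4n$, $K=\lfloor n/2\rfloor$, and $N=\lfloor m/K\rfloor\geq8$. Place an $N$-fan in each of $K$ mutually orthogonal planes, with orthogonal projections $P_1,\dots,P_K$, and choose the remaining vectors arbitrarily. Let $\lambda=3\pi/(2N\sqrt K)$. Fix a unit vector $x$, and let $c_i$ be the number of vectors in the $i$th fan which are unsaturated at $x$. If $c_i<N$ then \eqref{E:fan} with $c=c_i+1$ gives $K\|P_ix\|^2>9/(c_i+1)^2$. The convex function $9/(c+1)^2$ lies above its tangent at $c=2$, so
\[
K\|P_ix\|^2>1+\tfrac23(2-c_i).
\]
This also holds if $c_i=N$, as the right side is then negative. Summing over $i$ gives $\sum c_i>2K\geq n-1$. Thus $\mu\leq\lambda$. As $N\geq8m/(9K)$, we conclude that
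\[
\lambda(m,n)\leq\frac{27\pi}{16\sqrt2}\frac{\sqrt n}{m}\leq\frac{4\sqrt n}m\leq4\sqrt{\frac{n}{m(L+1)}}.
\]

For the last assertion, note that $\lambda<1$ forces $L\geq1$, and for $L\geq1$ we have proved that $\lambda(n+L,n)\asymp\min\{L^{-1/2},\sqrt n/L\}$.
\end{proof}

To get exact answers we need a lower bound with no loss in the constant. If $(v_j)_{j=1}^m$ is orthonormal then no unit vector has $k$ coefficients of magnitude greater than $k^{-1/2}$. The next theorem shows that this property characterizes orthonormal families when $m/k$ is large. In the terminology of \cite{AFGJR24}, orthogonal lines give the unique optimal $(k-1)$-fold multi-packing of $m$ lines in $\R^n$ when $n\geq m\geq C_0k$. We make no attempt to optimize $C_0$.

\begin{thm}\label{T:plank}
There is a universal constant $C_0$ with the following property. If $k\geq2$, $m\geq C_0k$, and $(v_j)_{j=1}^m$ is a family of unit vectors which is not orthonormal, then there is a unit vector $x$ in their span with $|\langle x,v_j\rangle|>k^{-1/2}$ for at least $k$ indices $j$.
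\end{thm}

\begin{proof}
It suffices to find $x$ in a larger space, as we may then project and normalize. We work in a space of finite dimension greater than $200k$. Call a set of $k$ indices {\em good} if all eigenvalues of the corresponding Gram matrix exceed $1/2$. We first show that if a good set exists, then there is a vector $u$ with
\begin{equation}\label{E:u}
\|u\|^2<k\quad\text{and}\quad|\langle u,v_j\rangle|\geq1\text{ for at least $k$ indices }j.
\end{equation}
The vector $x=u/\|u\|$ then has the required property.

Suppose that $\{1,\dots,k\}$ is good and that its Gram matrix $G$ is not the identity. Apply Lemma \ref{L:MO} to $2G-I$. For each solution $\xi$, the vector $u=\sum_{j\leq k}\xi_jv_j$ satisfies
\[
|\langle u,v_j\rangle|=\tfrac12|\xi_j+\xi_j^{-1}|\geq1\quad(j\leq k),\qquad\|u\|^2=\tfrac12(\|\xi\|^2+k).
\]
This gives \eqref{E:u} unless every solution has $\|\xi\|^2=k$. In that case some solution has $|\xi_i|\neq1$ for some $i$, since otherwise $2G-I$ would fix every vector in $\{-1,1\}^k$. Then $|\langle u,v_i\rangle|>1$. Let $v_i^*$ be the $i$th vector of the basis dual to $(v_j)_{j\leq k}$. As $\langle u,v_i^*\rangle=\xi_i\neq0$, the vector $u-\eta\xi_iv_i^*$ satisfies \eqref{E:u} for small $\eta>0$.

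Suppose instead that the good set is orthonormal. Extend it to a maximal orthonormal subfamily. Some $v_i$ lies outside this subfamily and is not orthogonal to all of it. Choose a set $U$ of $k-1$ indices of the subfamily so that the orthogonal projection $P$ onto $\mathrm{span}(v_j)_{j\in U}$ satisfies $\sigma=\|Pv_i\|>0$. Choose signs $\vp_j$ with $\vp_j\langle v_j,v_i\rangle\geq0$, and put
\[
u=\sum_{j\in U}\vp_jv_j+\frac{v_i-Pv_i}{1+\sigma}.
\]
Then $|\langle u,v_j\rangle|=1$ for $j\in U$, $\langle u,v_i\rangle\geq\sigma+(1-\sigma)=1$, and $\|u\|^2=k-1+\frac{1-\sigma}{1+\sigma}<k$. Thus \eqref{E:u} holds.

We now prove the theorem for large $k$. The restricted invertibility theorem of Bourgain and Tzafriri, in the form proved in \cite[Theorem 2]{SS12}, states the following. If $\sum_{j=1}^m\|w_j\|^2=\vartheta m>0$, $\sum_j\langle x,w_j\rangle^2\leq B\|x\|^2$ for all $x$, and $0<\vp<1$, then some $\lfloor\vp^2\vartheta m/B\rfloor$ of the $w_j$ have a Gram matrix with all eigenvalues at least $(1-\vp)^2\vartheta$.

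Let $W$ be spanned by orthonormal eigenvectors for the $200k$ largest eigenvalues of the operator $x\mapsto\sum\langle x,v_j\rangle v_j$, and let $w_j=v_j-P_Wv_j$. This operator has trace $m$, so we may take $B=m/(200k)$. If $\vartheta\geq3/4$ then the choice $\vp=1/10$ gives $k$ of the $w_j$ whose Gram matrix has all eigenvalues at least $0.81\cdot0.75>1/2$. The Gram matrix of the corresponding $v_j$ dominates it, so there is a good set.

If $\vartheta<3/4$ then $\sum\|P_Wv_j\|^2>m/4$, so at least $m/8$ indices satisfy $\|P_Wv_j\|^2\geq1/8$. Let $x$ be uniformly distributed on the unit sphere of $W$, and let $\zeta$ be one of its coordinates. For each such index,
\[
\mathbb P\big(|\langle x,v_j\rangle|>k^{-1/2}\big)\geq\mathbb P\big(\sqrt{200k}\,|\zeta|>40\big).
\]
As $k\to\infty$, $\sqrt{200k}\,\zeta$ converges in distribution to a standard Gaussian. Hence there are universal constants $k_0$ and $q>0$ so that this probability is at least $q$ for $k\geq k_0$. If $C_0\geq8/q$ then the expected number of indices with $|\langle x,v_j\rangle|>k^{-1/2}$ is at least $k$. This proves the theorem for $k\geq k_0$.

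Finally let $k<k_0$ and $\beta=1/(4k)$. Color each pair $\{i,j\}$ according to whether $\langle v_i,v_j\rangle$ lies below $-\beta$, in $[-\beta,\beta]$, or above $\beta$. If $C_0$ is large enough then Ramsey's theorem gives a monochromatic set of $4k+1$ indices. The first color is impossible, as the sum of these vectors would have negative squared norm. In the second color any $k$ of the indices form a good set. In the third color, take $k$ of the vectors and let $y=\sum s_jv_j$ be the point of least norm in their convex hull. Then $\langle y,v_j\rangle\geq\|y\|^2$ for each of them, and
\[
\|y\|^2\geq(1-\beta)\sum s_j^2+\beta\geq\frac{1-\beta}k+\beta>\frac1k.
\]
Thus $x=y/\|y\|$ has the required property.
\end{proof}

\begin{cor}\label{C:exact}
Let $C_0$ be the constant in Theorem \ref{T:plank} and let $n\geq2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L\geq1$ and $n\geq C_0(L+1)$ then
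\[
\frac1{L+1}<\lambda(n+L,n)^2\leq\frac{1+L/n}{L+1}.
\]
In particular, $\lambda(m,n)\sqrt{m-n+1}\to1$ as $m/n\to1$.
\item Let $0<\lambda<1$ and $L=\lfloor\lambda^{-2}\rfloor$. If $n\geq C_0L$ and $n>L/(\lambda^2(L+1)-1)$, then
\[
m(n,\lambda)=n+\lfloor\lambda^{-2}\rfloor.
\]
\end{enumerate}
\end{cor}

\begin{proof}
A family of more than $n$ vectors in $\R^n$ is not orthonormal. Hence (a) follows from \eqref{E:mu}, Theorem \ref{T:plank} with $k=L+1$, and \eqref{E:tight}. In (b), the second condition on $n$ and \eqref{E:tight} give $\lambda(n+L,n)<\lambda$, so $n+L$ vectors suffice. If $L\geq2$ then $\lambda(n+L-1,n)>L^{-1/2}\geq\lambda$ by (a), and if $L=1$ then $\lambda(n,n)=1>\lambda$. Adding vectors preserves recovery, so no frame of fewer than $n+L$ unit vectors suffices.
\end{proof}

When $m/n$ stays away from $1$, our results determine $\lambda(m,n)$ only up to a constant factor. This leaves the following problem.

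\begin{prob}
Let $R>1$. Does $\sqrt n\,\lambda(\lfloor Rn\rfloor,n)$ converge as $n\to\infty$, and if so, what is the limit?
\end{prob}

\section{Stability with few frame vectors}\label{S:Stab}

The frames provided by \eqref{E:mu} come from small perturbations and may be poorly conditioned. We now show that when $\lambda\leq n^{-1/2}$, a constant factor more vectors is enough for stability of the best possible order. After rescaling to unit vectors, the results of \cite{AFRT25} show that in this range every frame of $m$ unit vectors has $\kappa_\lambda^2\leq Cm\sqrt n\,\lambda^3$. They also show that, for $\lambda\sqrt n\leq1/2$, uniformly random unit vectors attain this order with high probability once $m\geq C\sqrt n\,\lambda^{-1}\log(1/(\lambda\sqrt n))$. The next theorem removes the logarithm by using fans in place of independent vectors. By Theorem \ref{T:order}, the resulting number of vectors is of the least order at which recovery is possible at all.

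\begin{thm}\label{T:stable}
There are universal constants $C,c>0$ so that if $n\geq2$, $0<\lambda\leq n^{-1/2}$, and $m\geq C\sqrt n/\lambda$, then some frame of $m$ unit vectors for $\R^n$ satisfies $\kappa_\lambda^2\geq c\,m\sqrt n\,\lambda^3$.
\end{thm}

\begin{proof}
By Kashin's theorem \cite{K77} (see \cite[Lecture 4]{B97}), there is a universal $0<b\leq1$ such that $\R^n$ has two orthonormal bases whose union $(u_i)_{i=1}^{2n}$ satisfies $\sum_i|\langle z,u_i\rangle|\geq b\sqrt n\|z\|$ for all $z$. Let $P_i$ be the orthogonal projection onto the plane spanned by $u_i$ and its cyclic successor in the same basis. Then
\begin{equation}\label{E:Kashin}
\sum_i\|P_iz\|^2=4\|z\|^2\quad\text{and}\quad\sum_i\|P_iz\|\geq b\sqrt n\|z\|\qquad\text{for all }z\in\R^n.
\end{equation}
Put $R=12/(b\sqrt n)$, $\nu=\lambda/R\leq1/12$, and $N=\lceil\pi/\nu\rceil\leq4/\nu$. Place an $N$-fan in each of the $2n$ planes. This gives a frame of $m_0\leq8n/\nu=96\sqrt n/(b\lambda)$ unit vectors.

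By \eqref{E:fan}, at each point of the unit disc at least two vectors of an $N$-fan are unsaturated at level $\nu$. Two distinct vectors of the fan have lower frame bound at least $1-\cos(\pi/N)\geq2/N^2\geq\nu^2/8$. By Corollary \ref{C:Psi}(c), the fan satisfies $\kappa_\nu^2\geq\nu^2/16$ in its plane.

Let $x,y\in B_{\R^n}$ and $z=x-y$. Let $S$ be the set of $i$ with $\|P_ix\|\leq R$ and $\|P_iy\|\leq R$. By \eqref{E:Kashin}, at most $8/R^2=b^2n/18$ indices lie outside $S$. The Cauchy--Schwarz inequality gives $\sum_{i\notin S}\|P_iz\|\leq\frac12b\sqrt n\|z\|$. Thus $\sum_{i\in S}\|P_iz\|\geq\frac12b\sqrt n\|z\|$, and so $\sum_{i\in S}\|P_iz\|^2\geq b^2\|z\|^2/8$. Applying the planar estimate to $P_ix/R$ and $P_iy/R$ for $i\in S$, we obtain
\[
\|\Phi_\lambda\Theta x-\Phi_\lambda\Theta y\|^2\geq\frac{\nu^2}{16}\sum_{i\in S}\|P_iz\|^2\geq\frac{b^2\nu^2}{128}\|x-y\|^2.
\]
For $m\geq m_0$, repeat this frame $\lfloor m/m_0\rfloor\geq m\nu/(16n)$ times and choose the remaining unit vectors arbitrarily. Then $\kappa_\lambda^2\geq2^{-11}b^2m\nu^3/n$, which is a universal multiple of $m\sqrt n\,\lambda^3$.
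\end{proof}

\section{A projected frame algorithm}\label{S:FA}

The saturated frame algorithm of \cite[Theorem 5.3]{AFGJR24} reduces the error by a factor of $(1-C^{-2})^{1/2}$ at each step, provided that the frame is Parseval and recovery is $C$-stable on the ball of radius $2\|x\|$. We finish by noting that a projected iteration works for every frame and needs stability only on the unit ball. Iterations of this type are classical for monotone distortions \cite{LM61,CW21}. What we add is the rate in terms of $A_\lambda$.

\begin{thm}\label{T:FA}
Let $(x_j)_{j\in J}$ be a frame for $H$ with upper frame bound $B$, and suppose that $A_\lambda>0$. Let $Q$ be the nearest point map onto $B_H$. For $x\in B_H$, put $y_0=0$ and
\[
y_{k+1}=Q\Big(y_k+\frac{2}{A_\lambda+B}\,\Theta^*\big(\Phi_\lambda\Theta x-\Phi_\lambda\Theta y_k\big)\Big).
\]
Then $\|x-y_k\|\leq\big(\frac{B-A_\lambda}{B+A_\lambda}\big)^k\|x\|$ for all $k\geq0$.
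\end{thm}

\begin{proof}
Fix $k$ and let $z_t=y_k+t(x-y_k)\in B_H$ for $0\leq t\leq1$. Let $s_j$ be the measure of the set of $t$ with $j\in J_\lambda(z_t)$. Then $\phi_\lambda(\langle x,x_j\rangle)-\phi_\lambda(\langle y_k,x_j\rangle)=s_j\langle x-y_k,x_j\rangle$. Hence $\Theta^*(\Phi_\lambda\Theta x-\Phi_\lambda\Theta y_k)=S(x-y_k)$, where $Su=\sum_js_j\langle u,x_j\rangle x_j$. As
\[
\langle Su,u\rangle=\int_0^1\sum_{j\in J_\lambda(z_t)}\langle u,x_j\rangle^2\,dt,
\]
the self-adjoint operator $S$ has spectrum in $[A_\lambda,B]$. The map $Q$ is $1$-Lipschitz and fixes $x$, so
\[
\|x-y_{k+1}\|\leq\Big\|I-\frac{2S}{A_\lambda+B}\Big\|\,\|x-y_k\|\leq\frac{B-A_\lambda}{B+A_\lambda}\|x-y_k\|.\qedhere
\]
\end{proof}

For a Parseval frame which does $C$-stable recovery on $B_H$, Theorem \ref{T:main} gives $A_\lambda\geq C^{-2}$. The factor in Theorem \ref{T:FA} is then at most $(1-C^{-2})/(1+C^{-2})$.

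\end{document}
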